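\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PROP}{\mathrm{PROP}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\before}{\mathrel{\rhd}}

\title{Bi-Compositional Division without Translation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise consistent bi-compositional division rules that may take account of what each claimant has already received. The classical axiom of composition up excludes such rules, because it contains an assumption of translation invariance: only the unpaid part of a claim matters. We replace this assumption by two of its consequences, continuity and monotonicity of absolute priority. The resulting rules are exactly the ordinal sums of layers in which every layer with at least three claimants is proportional, equalises gains, or equalises sacrifices in claimant-specific utilities. The utilities are arbitrary continuous strictly increasing functions.

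Under equal treatment of equals, the assumption on priority is redundant. Under translation invariance, the layers become priority classes and the utilities become exponential or linear. This recovers Schlegel's log-exponential characterisation, by a new proof that also applies when claims are bounded.
\end{abstract}

\section{Introduction}

A resource that falls short of the claims on it is often paid out in stages. A liquidator distributes proceeds as assets are sold, an agency tops up benefits when its budget grows, and a government takes back part of a grant when revenue disappoints. Composition down and composition up ask that the final awards not depend on these stages. \citet{Moulin2000} described the consistent rules that satisfy both axioms and are scale invariant. \citet[Theorem~2.2]{Schlegel2026} removed scale invariance. By that theorem, the claimants are ranked in priority classes, and a class with three or more members uses weighted constrained equal awards (CEA), weighted constrained equal losses (CEL), or a log-exponential rule. The last of these relates the award $x_i$ to the claim $c_i$ by
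\begin{equation}\label{eq:logexp}
\varphi_{\theta_i}(x_i)=\lambda\varphi_{\theta_i}(c_i),\qquad
\varphi_\theta(x):=\frac{e^{\theta x}-1}{\theta},\quad \varphi_0(x):=x.
\end{equation}

A second invariance remains in this theorem, inside the statement of composition up. That axiom divides an increment by subtracting the earlier awards from the claims and starting afresh. A claimant who has received $90$ on a claim of $100$ must then be treated as if she had received nothing on a claim of $10$. Path independence does not require this. A means-tested scheme that always tops up the lowest incomes reaches the same outcome in one instalment as in several. So does a wage settlement that raises all salaries by the same percentage until claims are met. Both use the amounts already received.

We separate the two requirements by giving each claimant a \emph{floor} $a_i$, the amount already received or guaranteed. After a downward revision the old awards become the claims. After an upward revision they become the floors. The classical model is the special case of \emph{translation invariance}, in which the increments $x_i-a_i$ depend only on the unpaid claims $c_j-a_j$ and the amount left to divide.

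Theorem~\ref{thm:main} does without translation invariance. It keeps only two properties that follow from it under the other axioms. One is continuity. The other, priority monotonicity, says that a claimant does not lose absolute priority over another by becoming poorer, or through the other becoming richer. We show that the rule then splits into layers. In every layer with at least three claimants there are utilities $u_i$ such that the awards obey one of
\begin{align}
u_i(x_i)&=(1-\lambda)\,u_i(a_i)+\lambda\,u_i(c_i),\label{eq:prop}\\
u_i(x_i)&=\min\{u_i(c_i),\,u_i(a_i)+t\},\label{eq:eg}\\
u_i(x_i)&=\max\{u_i(a_i),\,u_i(c_i)-t\}.\label{eq:es}
\end{align}
These are proportional division, CEA and CEL, carried out in utility. No utility appears in the axioms, and any continuous strictly increasing utilities can occur.

The theorem explains the form of \eqref{eq:logexp}. Consistency and path independence produce the quasi-arithmetic means \eqref{eq:prop}. Translation invariance then selects the utilities $\varphi_\theta$, which are those with constant absolute risk aversion (Corollary~\ref{cor:classical}). Scale invariance selects power utilities instead (Proposition~\ref{prop:homog}).

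Priority monotonicity is redundant under equal treatment of equals, and more generally when each type of claimant has at least three representatives (Corollary~\ref{cor:types}). For arbitrary populations, neither it nor continuity can be deleted from the theorem (Section~\ref{sec:indep}). We do not classify the rules that violate one of them. We do show that, without priority monotonicity, the description remains valid on the ranges over which three awards increase together (Proposition~\ref{prop:local}).

The main step concerns rules that never give absolute priority. A gain map describes the awards at one moment of the payment process, for all floors and claims at once. By taking an infimum of gain maps, we show that claimants always start receiving together or always finish together. If both hold, the gain maps yield a group of homeomorphisms of the line that is sharply transitive on increasing pairs. This group is affine in a suitable coordinate, and that coordinate is the utility. If only one holds, we construct the utility by counting small instalments. The argument uses no differentiation.

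\subsection{Related literature}

\emph{Two composition axioms.} \citet{Chambers2006} characterised the classical rules satisfying both composition axioms on a fixed population as the difference rules, and gave consistent examples that are not scale invariant. \citet{Schlegel2026} completed the classification under consistency. \citet{SchlegelMamageishvili2026} extend it to accounts with a second characteristic, equity, which stays fixed when the endowment is revised. Their upward axiom is also applied to residual claims, and their rules are again log-exponential, weighted CEA or weighted CEL. From \citet{Schlegel2026} we take the use of gain maps, their construction from three partly paid claimants, and the division into an interior case and a boundary case governed by caps. The remaining steps of that proof, including the concavity of the utilities and the bridge equation, rely on translation invariance.

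\emph{One composition axiom.} Rule \eqref{eq:es} with zero floors is the equal-sacrifice rule of \citet{Young1988}, in the asymmetric form studied by \citet{Naumova2002} and \citet{Stovall2020}. Our layers are modelled on the brackets of \citet{ChambersMorenoTernero2017}, and the term ordinal sum comes from semigroup theory; compare \citet{MostertShields1957}. An ordinal sum without layers follows a fixed path, as in \citet{Moulin1999} and \citet{Stovall2014}.

\emph{Baselines.} Claims problems with a second reference vector are studied by \citet{ChunThomson1992}, \citet{Hougaard2013} and \citet{TimonerIzquierdo2016}, among others. Our form of composition up follows the step-by-step negotiation axiom of \citet{Kalai1977}. We know of no earlier classification under consistency and both composition axioms in a model with floors.

\emph{Measurement.} The counting construction goes back to \citet{Holder1901}. That two-point homogeneity and uniqueness give an interval scale is a theorem of \citet{Narens1981}, extended by \citet{Alper1987}. In the appendix we prove the case we need by an argument of Solodov; see also \citet{FarbFranks2003}. The exponential form of translation-invariant quasi-arithmetic means is due to \citet{Nagumo1930}.

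\section{Model, preliminaries and main results}

\subsection{Problems with floors}

Fix a set $N^\ast$ of at least three {\bf potential agents}, finite or infinite. Each agent $i$ has a {\bf range} $X_i$, a real interval with endpoints $\alpha_i<\beta_i$ in $[-\infty,\infty]$. We write $\bar X_i=[\alpha_i,\beta_i]$. The leading case is $X_i=[0,\infty)$.

A {\bf problem} consists of a finite nonempty $N\subseteq N^\ast$, {\bf floors} $a$ and {\bf claims} $c$ in $\prod_{i\in N}X_i$ with $a\le c$, and an endowment $E$ with $\sum_i a_i\le E\le\sum_i c_i$. A {\bf rule} selects awards $x=r(a,c,E)$ with $a\le x\le c$ and $\sum_i x_i=E$. The {\bf award path} $P(a,c)$ is the set of these vectors as $E$ varies. A rule can be restricted to fewer agents and smaller ranges.

A {\bf span} of claimant $i$ is an interval $I=[I^-,I^+]\subseteq X_i$, read as her floor and claim. It is {\bf proper} if $I^-<I^+$. For spans of the same claimant, $I\le I'$ means $I^-\le I'^-$ and $I^+\le I'^+$. For spans of different claimants we write $P(I,J)$ for the bilateral path. If $I$ and $J$ are proper and $(I^+,J^-)\in P(I,J)$, then $I$ has {\bf absolute priority} over $J$, written $I\succ J$.

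\subsection{Axioms}

\begin{description}[leftmargin=2.2em,style=nextline]
\item[Composition down (CD).] Earlier awards can serve as claims when the endowment falls: $r(a,c,E')=r(a,r(a,c,E),E')$ for $E'\le E$.
\item[Composition up (CU).] Earlier awards can serve as floors when the endowment rises: $r(a,c,E')=r(r(a,c,E),c,E')$ for $E'\ge E$.
\item[Bilateral consistency (CONS).] Two claimants who redivide their awards reach the same result: if $x=r(a,c,E)$ and $i\ne j$, then $(x_i,x_j)\in P([a_i,c_i],[a_j,c_j])$.
\item[Continuity (CONT).] On each population, $r$ is continuous in $(a,c,E)$.
\item[Priority monotonicity (PM).] If $I\succ J$, then $I'\succ J'$ for all proper $I'\le I$ and $J'\ge J$.
\end{description}

For ranges of the form $[0,\infty)$ or $[0,\beta_i]$, the classical model is obtained from a further axiom.

\begin{description}[leftmargin=2.2em,style=nextline]
\item[Translation invariance (TI).] Only unpaid claims matter: $r(a,c,E)=a+r(0,c-a,E-\sum_i a_i)$.
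\end{description}

Rules satisfying TI correspond one-to-one to classical rules, through $\rho(c,E)=r(0,c,E)$. Under this correspondence CONS is classical bilateral consistency, and CD and CU become
\[
\rho(c,E')=\rho(\rho(c,E),E'),\qquad
\rho(c,E')=\rho(c,E)+\rho(c-\rho(c,E),E'-E).
\]
Thus the hypotheses of \citet[Theorem~2.2]{Schlegel2026} are exactly CONS, CD, CU and TI, with $X_i=[0,\infty)$. They imply CONT and PM (Proposition~\ref{prop:TI}).

\subsection{The basic rules}

Let $u_i$ be a continuous strictly increasing function on $X_i$ for each $i$. The {\bf proportional rule} $\PROP_u$ is given by \eqref{eq:prop}, the {\bf equal-gains rule} $\EG_u$ by \eqref{eq:eg}, and the {\bf equal-sacrifice rule} $\ES_u$ by \eqref{eq:es}. The parameter $\lambda\in[0,1]$ or $t\in[0,\infty]$ is chosen to exhaust the endowment. Utilities are real-valued, except that $\EG_u$ allows $u_i(\beta_i)=+\infty$ when $\beta_i\in X_i$, and $\ES_u$ allows $u_i(\alpha_i)=-\infty$ when $\alpha_i\in X_i$. We call these rules {\bf basic}.

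\subsection{Ordinal sums and the characterisation}

For $z\in\prod_{i\in N^\ast}\bar X_i$ and a span $I$ of $i$, let
\[
M_z(I):=\med\{I^-,z_i,I^+\}
\]
be the point of $I$ nearest to $z_i$. Given floors and claims, we also write $M_z$ for the resulting vector of awards.

A {\bf skeleton} is a closed subset $Z$ of $\prod_i\bar X_i$ that contains $\alpha=(\alpha_i)$ and $\beta=(\beta_i)$ and is totally ordered coordinatewise. A {\bf layer} is a pair of distinct points $z\le z'$ of $Z$ with no point of $Z$ between them. Its {\bf members} are the agents with $z_i<z_i'$, and member $i$ has the range $Q_i=[z_i,z_i']\cap X_i$.

Suppose each layer carries a rule for its members and their ranges. The {\bf ordinal sum} of these rules is defined as follows. If $M_z$ has total $E$ for some $z\in Z$, it selects $M_z$. Otherwise, by compactness, $E$ lies strictly between the totals of $M_z$ and $M_{z'}$ for exactly one layer. The claimants whose awards differ at these two vectors then use the layer's rule, with floors $M_z$ and claims $M_{z'}$. The others receive their awards under $M_z$.

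For example, let $Z$ consist of the constant vectors with value in $[0,10]\cup\{\infty\}$, and let its only layer use $\PROP_u$ with $u_i(x)=x$. This rule levels awards up to $10$ and divides the rest pro rata. With floors $(0,6)$ and claims $(20,40)$, it selects $(8,8)$ at $E=16$ and $(15,25)$ at $E=40$. A {\bf priority composition}, which pays ordered classes of claimants one after another, is an ordinal sum with $z_i\in\{\alpha_i,\beta_i\}$ throughout.

\begin{theorem}[Characterisation]\label{thm:main}
A rule satisfies CONS, CD, CU, CONT and PM if and only if it is an ordinal sum with the following rules on its layers.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A layer with at least three members uses $\PROP_u$, $\EG_u$ or $\ES_u$ for some utilities $u_i$ on the ranges $Q_i$.
\item A layer with at most two members uses any rule satisfying CD, CU, CONT and PM.
\end{enumerate}
\end{theorem}

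As in the classical model, consistency places no restriction on a layer of two. Section~\ref{sec:layers} constructs the layers, and Section~\ref{sec:proof} identifies their rules.

Suppose now that $N^\ast$ is partitioned into {\bf types}, and that agents of the same type have the same range. {\bf Equal treatment of equals (ETE)} requires equal awards for claimants with the same type, floor and claim. With a single type this is the usual axiom.

\begin{corollary}[Characterisation under equal treatment]\label{cor:types}
Let every type have at least three members. A rule satisfies ETE, CONS, CD, CU and CONT if and only if it is an ordinal sum of basic rules in which the coordinates $z_i$ and the utilities $u_i$ depend only on the type of $i$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:types} below, the axioms imply PM, so the theorem applies. For $i$ and $j$ of the same type, $P(I,I)$ is the diagonal. Hence $z_i=z_j$ for all $z\in Z$, and each layer has at least three members. Substituting the diagonal into \eqref{eq:prop} shows that $u_i$ and $u_j$ are affinely related. Substituting it into \eqref{eq:eg} or \eqref{eq:es} shows that they differ by a constant. In either case we may take $u_i=u_j$. The converse follows from the theorem.
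\end{proof}

For unbounded ranges, the next corollary is Theorem~2.2 of \citet{Schlegel2026}.

\begin{corollary}[The translation-invariant case]\label{cor:classical}
Let each range be $[0,\infty)$ or $[0,\beta_i]$. A classical rule satisfies CONS, CD and CU if and only if it is a priority composition of the following kind. A class of at least three claimants uses a log-exponential rule, weighted CEA or weighted CEL. A class of two uses a rule satisfying CD and CU in which neither claimant has absolute priority.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:TI}, the associated rule $r$ satisfies CONT and PM, and absolute priority is a relation $i\succ j$ between claimants. It is asymmetric. By Lemma~\ref{lem:split}, $i\succ j$ implies $i\succ k$ or $k\succ j$ for every third claimant $k$. Hence $\succ$ ranks the claimants in linearly ordered classes, and by CONS the rule is their priority composition. On a class of at least three it is basic (Proposition~\ref{prop:core}).

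Suppose it is $\PROP_u$, with $u_i(0)=0$. Shifting the span of $i$ alone shifts her award and leaves $\lambda$ unchanged. Thus
\begin{equation}\label{eq:cauchy}
u_i(s+x)=u_i(s)+A(s)u_i(x)\qquad(s,x>0,\ s+x<\beta_i)
\end{equation}
for some $A(s)>0$. Exchanging $s$ and $x$ shows that $(A-1)/u_i$ is a constant $\kappa$. If $\kappa=0$, then $u_i$ is additive and hence linear. Otherwise $A=1+\kappa u_i$ satisfies $A(s+x)=A(s)A(x)$ and is exponential. In both cases $u_i$ is a positive multiple of some $\varphi_{\theta_i}$, which gives \eqref{eq:logexp}.

Under $\EG_u$ or $\ES_u$, shifting a short span shows that on each compact subinterval of $(0,\beta_i)$, the increment $u_i(s+h)-u_i(s)$ is independent of $s$ for all small $h$. So $u_i(x)=x/w_i$ up to a constant, and the rule is weighted CEA or weighted CEL with weights $w_i$. Conversely, these utilities give rules satisfying TI, and sufficiency follows from the theorem and Proposition~\ref{prop:TI}.
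\end{proof}

\subsection{Preliminaries}

Throughout this subsection, $r$ satisfies CONS, CD and CU.

\subsubsection{Award paths and duality}

By CD, each award is nondecreasing in the endowment. An award path is therefore a compact, totally ordered arc with one point for each endowment. It has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $x\le y$ lie on $P(a,c)$, then $P(x,y)$ is the part of $P(a,c)$ between them.
\item The projection of $P(a,c)$ on any pair is the whole bilateral path. A vector lies on $P(a,c)$ if all its projections on pairs lie on the bilateral paths.
\end{enumerate}
For (P1), apply CD at $y$ and CU at $x$. For (P2), the projection is a connected subset of the bilateral path that contains both ends. Moreover, two different vectors with the same total have incomparable projections on some pair, which gives the second statement \citep[compare][]{Chun1999}.

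Conversely, a rule with totally ordered paths satisfying (P1) and (P2) satisfies CONS, CD and CU. Since awards are locally bounded, CONT is equivalent to the following property.
\begin{enumerate}[label=(P\arabic*),start=3]
\item On each population, the set of $(a,c,x)$ with $x\in P(a,c)$ is closed.
\end{enumerate}

The {\bf dual rule} $r^\ast(a,c,E)=-r(-c,-a,-E)$ is defined on the ranges $-X_i$. Duality exchanges CD and CU and preserves CONS, CONT and PM. With the utilities $-u_i(-x)$, it preserves the proportional rules and exchanges equal gains with equal sacrifice.

For a span $J$ of $j$, a point $y\in J$ and a span $I$ of $i\ne j$, let
\[
F_{J,y}(I):=\min\{x:(x,y)\in P(I,J)\}.
\]
This is the award of $i$ when $j$ first reaches $y$.

\begin{lemma}[Paths do not cross twice]\label{lem:mono}
If $I\le I'$, then against the same span $J$ and at the same endowment, $i$ receives at least as much with $I'$ as with $I$. Moreover, $F_{J,y}(I)\le F_{J,y}(I')$.
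\end{lemma}

\begin{proof}
Both problems are defined for $E$ between $I'^-+J^-$ and $I^++J^+$. At these two endowments the inequality follows from feasibility. If it failed in between, the paths would meet before and after, and by (P1) they would coincide in between.

Suppose $x':=F_{J,y}(I')<F_{J,y}(I)$. At the endowment $x'+y$, claimant $j$ has less than $y$ on $P(I,J)$. So $i$ has more than $x'$ there, contrary to the first statement.
\end{proof}

\subsubsection{Gain maps}

A {\bf gain map} on a set of at least two claimants assigns a point $S(I)\in I$ to each of their spans, in such a way that $(S(I),S(J))\in P(I,J)$ whenever $I$ and $J$ belong to different claimants. The maps $\bot(I)=I^-$ and $\top(I)=I^+$ are gain maps. We say that $S$ {\bf fills} a proper span $I$ if $S(I)=I^+$, {\bf misses} it if $S(I)=I^-$, and {\bf cuts} it otherwise. If $S$ fills $I$ and misses a span $J$ of another claimant, then $I\succ J$.

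\begin{lemma}[Operations on gain maps]\label{lem:ops}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pointwise infimum and supremum of a nonempty family of gain maps are gain maps.
\item If $R\le S$ and $T$ are gain maps, so is $T[R,S]:I\mapsto T([R(I),S(I)])$.
\item $F_{J,y}$ is a gain map on the claimants other than the owner of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because paths are compact and totally ordered, and (b) follows from (P1). For (c), take the first point of a three-claimant path at which the owner of $J$ receives $y$, and apply (P2).
\end{proof}

We write $T\circ S:=T[\bot,S]$ and $T\ast R:=T[R,\top]$. The upward iterates of $T$ are $T^{\ast0}=\bot$ and $T^{\ast(n+1)}=T\ast T^{\ast n}$. We shall use the following fact several times:
\begin{equation}\label{eq:idem}
\text{the infimum $D$ of the gain maps that fill a given span satisfies } D\circ D=D.
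\end{equation}
Indeed, $D\circ D$ fills that span and is at most $D$.

\begin{lemma}[Caps]\label{lem:cap}
Let $D\circ D=D$, and let $D$ be continuous and nondecreasing on the spans of $i$. There is a nondecreasing map $\tau$ of $X_i\cup\{\beta_i\}$ into itself, with $\tau(a)\ge a$, such that
\[
D^{\ast n}([a,c])=\min\{c,\tau^n(a)\}\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Put $\tau(a)=\sup_cD([a,c])$ and $\tau(\beta_i)=\beta_i$. The function $c\mapsto D([a,c])$ is continuous and idempotent, so it is the identity on its image, which contains $[a,\tau(a))$. Since it is nondecreasing, it equals $\min\{c,\tau(a)\}$. The formula follows by induction.
\end{proof}

\subsubsection{When the auxiliary axioms are automatic}

\begin{proposition}[Translation invariance]\label{prop:TI}
TI implies CONT. It also implies that if $I\succ J$ for one pair of spans of $i$ and $j$, then the same holds for all their proper spans. In particular, it implies PM.
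\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:mono} to $[0,\ell]\le[0,\ell+\delta]\le[\delta,\ell+\delta]$. For $E\le\ell+m$ this gives
\[
\rho_i((\ell,m),E)\le\rho_i((\ell+\delta,m),E)\le\delta+\rho_i((\ell,m),E),
\]
as in \citet[Proposition~2.11]{Schlegel2026}. Awards are also $1$-Lipschitz in $E$, so the bilateral rules are continuous. By (P2), property (P3) extends to all populations.

Let $I\succ J$, and let $\varepsilon$ be the smaller of their lengths. By (P1) and TI, $i$ is paid before $j$ whenever both spans have length at most $\varepsilon$. On the path of any two proper spans, let $E_0$ be the last endowment at which $j$ is at the floor. Between $E_0$ and $E_0+\varepsilon$, claimant $i$ is paid first, yet $j$ gains from the start. So the award of $i$ is constant there. Repeating this from $E_0+\varepsilon/2$, $E_0+\varepsilon$, and so on, we find that it is constant after $E_0$. Hence $i$ is fully paid at $E_0$.
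\end{proof}

\begin{proposition}[Equal treatment]\label{prop:types}
If every type has at least three members, then ETE and CONT imply PM.
\end{proposition}

\begin{proof}
Give two claimants of the same type the same span, and add a third claimant. By ETE and (P2), the two have the same bilateral path with the third. Since each type has three members, such replacements connect any two ordered pairs with the same types \citep[compare][Remark~2.6]{Schlegel2026}. So $P(I,J)$ depends only on the two intervals and their types.

Call a gain map on $N^\ast$ \emph{anonymous} if it agrees on claimants of the same type. Such a map $S$ is continuous. Indeed, if $I_n\to I$ and $S(I_n)\to x$, then $(x,S(I))$ lies on the diagonal $P(I,I)$. It is also nondecreasing, since for $I\le I'$,
\[
S(I')\ge F_{I,S(I)}(I')\ge F_{I,S(I)}(I)=S(I).
\]

Let $I\succ J$, with owners $i$ and $j$. Any two claimants can be joined by a third of the type of $i$. Hence $F_{I,I^+}$ defines an anonymous gain map, which fills $I$ and misses $J$. Let $D$ be the infimum of the anonymous gain maps that fill $I$. As in \eqref{eq:idem}, $D\circ D=D$, so Lemma~\ref{lem:cap} applies. The anonymous gain map $U=\sup_nD^{\ast n}$ fills $I$ and misses $J$.

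Fix a claimant $k$ and let $\Phi=\{a\in X_k:a<\beta_k,\ \tau(a)=a\}$. If $U([a,c])=x<c$, continuity gives $D([x,c])=x$, so $x\in\Phi$. If $a\in\Phi$, then $b\mapsto U([b,c])$ runs continuously from $a$ to $c$ on $[a,c]$, so $[a,c)\subseteq\Phi$. Let $z_k=\inf\Phi$, or $z_k=\beta_k$ if $\Phi$ is empty. Then $U([a,c])=a$ for $a>z_k$, and $U([a,c])\ge\min\{c,z_k\}$ always. Monotonicity now gives $U=M_z$. Thus $z_i\ge I^+$ and $z_j\le J^-$, and $U$ fills every proper $I'\le I$ and misses every proper $J'\ge J$.
\end{proof}

\subsubsection{The layers}\label{sec:layers}

Assume now also CONT and PM. For different claimants $i,j$ and points $x\in\bar X_i$, $y\in\bar X_j$, write $x\before y$ if $I\succ J$ for all their proper spans with $I^+\le x$ and $J^-\ge y$. This holds vacuously if $x=\alpha_i$ or $y=\beta_j$. It is preserved when $x$ decreases or $y$ increases, and by CONT it is preserved under limits. Moreover,
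\begin{equation}\label{eq:pm}
I\succ J\quad\text{implies}\quad I^+\before J^-.
\end{equation}
To see this, let $I'^+\le I^+$ and $J'^-\ge J^-$. Extend $I'$ downwards and $J'$ upwards until PM applies, and then use (P1).

\begin{lemma}[Placing a third claimant]\label{lem:split}
Let $i,j,k$ be distinct, and let $x\in\bar X_i$ and $y\in\bar X_j$ satisfy $x\before y$. Then $x\before w\before y$ for some $w\in\bar X_k$.
\end{lemma}

\begin{proof}
Otherwise there are $s,t\in X_k$ with
\[
\max\{w:w\before y\}<s<t<\min\{w:x\before w\}.
\]
Choose proper $I$ and $J$ with $I^+\le x$ and $J^-\ge y$ such that $I^+\before t$ and $s\before J^-$ both fail. Since $I\succ J$, the gain map $F=F_{I,I^+}$ on $\{j,k\}$ misses $J$. Let $U$ be the supremum of the gain maps on $\{j,k\}$ that miss $J$. Then $F\ast U$ misses $J$, so $F\ast U=U$.

Put $v=U([s,t])$. If $v=t$, then $[s,t]\succ J$. If $v<t$, then $F$ misses $[v,t]$, which means $I\succ[v,t]$. By \eqref{eq:pm}, both contradict the choice of $I$ and $J$.
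\end{proof}

Call $z\in\prod_i\bar X_i$ a {\bf node} if $M_z$ is a gain map. The vectors $\alpha$ and $\beta$ are nodes.

\begin{lemma}[Priority produces a node]\label{lem:node}
If there are at least three claimants and some span has absolute priority over another, then there is a node other than $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
First, $z$ is a node if $z_i\before z_j$ for all $i\ne j$. Let $m=(M_z(I),M_z(J))$, and suppose that the point $p$ of $P(I,J)$ with the same total has $p_i>m_i$ and $p_j<m_j$. Then $z_i\le m_i$ and $z_j\ge m_j$. The path has an earlier point at which $i$ receives $m_i$, and a later one at which $j$ receives $m_j$. Between them $j$ has absolute priority, because $z_j\before z_i$. So the path passes through $m$, a contradiction.

Now let $I\succ J$, with owners $i$ and $j$. For a third claimant $k$, choose $w$ with $I^+\before w\before J^-$. Either $w<\beta_k$ or $w>\alpha_k$. The two cases are dual, so assume the first. For $l\ne i$ put
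\[
y_l=\min\{v\in\bar X_l:I^+\before v\}.
\]
Then $y_j<\beta_j$ and $y_k<\beta_k$. Applying Lemma~\ref{lem:split} to $I^+\before y_{l'}$ gives $y_l\before y_{l'}$ for all distinct $l,l'\ne i$.

For $l\in\{j,k\}$, let $d_l=\min\{v\in\bar X_i:y_l\before v\}$ and $b_l=\max\{v\in\bar X_i:v\before y_l\}$. The same lemma gives $d_j\le b_k$ and $d_k\le b_j$. Hence $d_l\le b_l$ for at least one of the two, say for $l=j$. Define
\[
z_j=y_j,\qquad z_l=\max\{v\in\bar X_l:v\before y_j\}\quad(l\ne j).
\]
Then $z_l\before z_j$, and Lemma~\ref{lem:split} gives $z_l\before z_{l'}$ for distinct $l,l'\ne j$. Also $z_j\before z_i$, because $z_i=b_j\ge d_j$. For $l\ne i,j$ we have $z_j\before z_l$, because $y_j\before y_l$ and $y_l\le z_l$. So $z$ is a node, with $z_i\ge I^+>\alpha_i$ and $z_j<\beta_j$.
\end{proof}

\begin{proposition}[Decomposition]\label{prop:layers}
The set $Z$ of all nodes is a skeleton, and $r$ is the ordinal sum of its restrictions to the layers of $Z$. In a layer with at least three members, no span has absolute priority over another.
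\end{proposition}

\begin{proof}
The set $Z$ is closed because paths are closed. Suppose two nodes had $z_i<z_i'$ and $z_j>z_j'$. For proper spans $I\subseteq(z_i,z_i')$ and $J\subseteq(z_j',z_j)$, the path would contain both $(I^-,J^+)$ and $(I^+,J^-)$, which is impossible. Thus $Z$ is a skeleton, and (P1) and (P2) give the ordinal sum.

Let $z\le z'$ be a layer and $w$ a node of the restriction to it. Extend $w$ by $w_i=z_i$ for non-members. Then $M_w=M_w[M_z,M_{z'}]$. If both claimants of a pair move between $M_z$ and $M_{z'}$, they move within their ranges $Q_i$, so $M_w$ lies on their path. If at most one moves, every intermediate vector lies on it. Hence $w\in Z$, and $w$ equals $z$ or $z'$. Now apply Lemma~\ref{lem:node} to the restriction.
\end{proof}

\section{Proof}\label{sec:proof}

Proposition~\ref{prop:layers} reduces necessity to the following statement.

\begin{proposition}[Rules without absolute priority]\label{prop:core}
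Let a rule for at least three claimants satisfy CONS, CD, CU and CONT. If no span has absolute priority over another, the rule is basic.
\end{proposition}

Its hypotheses are in force in Sections~\ref{sec:together}--\ref{sec:boundary}.

\subsection{Starting and finishing together}\label{sec:together}

A gain map is {\bf positive} if it misses no proper span, and {\bf short} if it fills none. Two claimants {\bf start together} if, for all their proper spans $I$ and $K$, every point of $P(I,K)$ other than $(I^-,K^-)$ exceeds it in both coordinates. {\bf Finishing together} is defined dually.

\begin{lemma}[Dichotomy]\label{lem:dich}
Consider the gain maps on a set of at least two claimants, and suppose that every proper span is cut by one of them. Then the infimum of the positive maps is $\bot$, or the supremum of the short maps is $\top$. In the first case all pairs start together, and in the second all pairs finish together.
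\end{lemma}

\begin{proof}
\emph{Every gain map is positive or short.} Let $S$ fill a span $I$ of $i$. Then it misses no proper span of any other claimant. Let $D\le S$ be the infimum of the gain maps filling $I$, and let $K$ be a proper span of another claimant. Then $D(K)>K^-$, and by \eqref{eq:idem}, $D$ fills $[K^-,D(K)]$. So does $S$, which therefore misses no proper span of $i$ either.

\emph{The infimum $\Theta$ of the positive maps is $\bot$ or positive.} If $S$ and $S'$ are positive, so is $S'\circ S$. Taking the infimum over $S'$ gives $\Theta\circ S\ge\Theta$. Suppose $x=\Theta(I)>I^-$, and choose positive $S_n$ with $S_n(I)\to x$. Then
\[
x\le\Theta([I^-,S_n(I)])\le S_n(I).
\]
By (P3), $(x,\Theta(K))\in P([I^-,x],K)$ for every proper span $K$ of another claimant. There is no absolute priority, so $\Theta(K)>K^-$. Repeating the argument from such a $K$ shows that $\Theta$ is positive. By duality, the supremum $\Theta'$ of the short maps is $\top$ or short.

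\emph{It cannot be that $\Theta$ is positive and $\Theta'$ is short.} In that case $\Theta'\ast\Theta'$ would be short, and hence equal to $\Theta'$. For proper $I$, the map $\Theta'$ would then miss the proper span $L=[\Theta'(I),I^+]$. Let $T$ cut $[L^-,\Theta(L)]$. Then
\[
\Theta'(L)<(T\circ\Theta)(L)<\Theta(L),
\]
so $T\circ\Theta$ is neither short nor positive, a contradiction.

Finally, if $\Theta=\bot$, every point of $P(I,K)$ other than the first lies above $(S(I),S(K))$ for some positive $S$. So the claimants start together. The other case is dual.
\end{proof}

We apply this lemma twice, first to pairs and then to all claimants.

\begin{lemma}[Interior awards]\label{lem:exist}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $K^-<y<K^+$, there is exactly one $x$ with $(x,y)\in P(I,K)$.
\item The path of three proper spans $I_1,I_2,I_3$ contains a point $x$ with $I_m^-<x_m<I_m^+$ for all $m$. For every such point, some gain map on $N^\ast$ has $S(I_m)=x_m$ for all $m$.
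\item A gain map on $N^\ast$ that cuts spans of two different claimants is continuous and nondecreasing in the span.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a pair and a proper span $J$ of a third claimant. Let $I$ be a proper span of a member of the pair. Suppose the second coordinate had a single value $v$ at all points of $P(I,J)$ whose first coordinate is interior to $I$. Then the path would contain $I\times\{v\}$, and (P1) would give $I\succ[v,J^+]$ or $[J^-,v]\succ I$. Hence it takes two values $v<v'$ there, and $F_{J,v'}$ cuts $I$.

By Lemma~\ref{lem:dich}, the pair starts together or finishes together. If $(x,y)$ and $(x',y)$ lay on $P(I,K)$ with $x<x'$ and $y$ interior, the subpath starting at $(x,y)$ would violate the first property. The subpath ending at $(x',y)$ would violate the second.

(b) We follow \citet[Lemma~C.1]{Schlegel2026}. The endowments at which a given award is interior form an open interval. Any two of these intervals meet, since otherwise there is absolute priority. So all three meet.

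Given $x$ and a span $I$, choose $I_m$ with a different owner and define $S(I)$ by $(S(I),x_m)\in P(I,I_m)$. Suppose $I_{m'}$ is another admissible choice. On the path of $(I,I_m,I_{m'})$, the award $x_m$ forces the award $x_{m'}$ by (a), so both choices give the same value. For spans $I$ and $K$ of two claimants, choose $I_m$ owned by neither. A point of the path of $(I,K,I_m)$ with third coordinate $x_m$ shows that $(S(I),S(K))\in P(I,K)$.

(c) Given $i$, let $S$ cut a span $K$ of another claimant. By (a), $S(I)$ is the unique $x$ with $(x,S(K))\in P(I,K)$. Now apply (P3) and Lemma~\ref{lem:mono}.
\end{proof}

From now on, gain maps are defined on all of $N^\ast$. By (b), Lemma~\ref{lem:dich} applies to them. Passing to the dual rule if necessary, we assume that the positive maps have infimum $\bot$. All pairs then start together, and consequently every gain map other than $\bot$ is positive.

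\subsection{The strictly interior case}

Suppose first that some gain map $T$ is both positive and short. We show that the rule is $\PROP_u$.

The iterates $T^{\ast n}$ are short, and $T^{\ast n}(I)$ increases to a limit $x$. By Lemma~\ref{lem:exist}(c), $T([x,I^+])=x$, so $x=I^+$. Thus all pairs also finish together. By (P1), the path of any two proper spans is then strictly increasing in both coordinates. It follows that the order of two gain maps is the same on every proper span. Together with Lemma~\ref{lem:exist}(b), this shows that $S\mapsto S(I)$ is an increasing bijection from the gain maps onto $I$, for every proper $I$.

For any two proper spans $I,I'$, of the same or different claimants, we can therefore define an increasing homeomorphism
\[
h_{I,I'}:I\to I',\qquad h_{I,I'}(S(I))=S(I').
\]
These maps have three properties.
\begin{enumerate}[label=(H\arabic*)]
\item $h_{I',I''}\circ h_{I,I'}=h_{I,I''}$.
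\item The restriction of $h=h_{I,I'}$ to a proper span $L\subseteq I$ is $h_{L,h(L)}$.
\item $h_{I,I'}(x)$ is continuous and nondecreasing in the endpoints of $I'$.
\end{enumerate}
The first is immediate, and the third is Lemma~\ref{lem:exist}(c). For the second, write $L=[R(I),S(I)]$. For any gain map $T'$, the map $h$ sends $T'(L)=T'[R,S](I)$ to $T'[R,S](I')=T'(h(L))$.

\begin{lemma}[An affine coordinate]\label{lem:affine}
Let increasing homeomorphisms $h_{I,I'}$ between the proper spans in $[0,1]$ satisfy \textup{(H1)--(H3)}. There is a continuous strictly increasing $u:[0,1]\to\R$ such that every $u\circ h_{I,I'}\circ u^{-1}$ is affine.
\end{lemma}

The proof is in Appendix~\ref{app:affine}. Fix a proper span $I_0$, identify it with $[0,1]$, and take $u$ from the lemma. For each proper $I$, put $u_I=u\circ h_{I,I_0}$. If $L\subseteq I$ is proper and $L_0=h_{I,I_0}(L)$, then
\[
u_L=u\circ h_{L_0,I_0}\circ h_{I,I_0}\quad\text{on }L,
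\]
so $u_L$ is a positive affine transform of $u_I$. Exhausting $X_i$ by an increasing sequence of spans, we obtain a continuous strictly increasing $u_i:X_i\to\R$ that is affinely related to $u_I$ on every proper span $I$ of $i$.

For a gain map $S$, the number $u_I(S(I))=u(S(I_0))$ does not depend on $I$. Hence $S$ covers the same fraction $\lambda$ of every span, measured in utility. Every $\lambda\in[0,1]$ occurs, so the rule is $\PROP_u$.

\subsection{The boundary case}\label{sec:boundary}

Suppose now that every positive gain map fills some span. We show that the rule is $\EG_u$. Call a proper span of $i$ {\bf low} if $I^+<\beta_i$, and fix low spans $I_0$ and $K_0$ of two different claimants.

\emph{Small caps.} Choose positive maps $T_m$ with $T_m(I_0)\to I_0^-$. Since claimants start together, $T_m\to\bot$ pointwise, and we may assume that each $T_m$ cuts $I_0$ and $K_0$. Choose a span filled by $T_m$, and let $D_m\le T_m$ be the infimum of the gain maps that fill it. Then $D_m\ne\bot$, so $D_m$ is positive and cuts $I_0$ and $K_0$. By \eqref{eq:idem} and Lemmas~\ref{lem:exist}(c) and~\ref{lem:cap}, for each claimant
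\[
D_m^{\ast n}([a,c])=\min\{c,\tau_m^n(a)\}.
\]

\emph{Counting instalments.} For a low span $I$, let $n_m(I)$ be the least $n$ such that $D_m^{\ast n}$ fills $I$. This number is finite. Otherwise $\tau_m^n(I^-)$ would converge to some $x\le I^+$, and by continuity $D_m$ would miss $[x,c]$ for $c>I^+$. Since $\tau_m$ is nondecreasing, adjacent low spans $I'$ and $I''$ satisfy
\begin{equation}\label{eq:count}
n_m(I')+n_m(I'')-1\le n_m(I'\cup I'')\le n_m(I')+n_m(I'').
\end{equation}
If $I_0$ is split into $q$ proper pieces, each piece needs at least two instalments for large $m$. Then $n_m(I_0)\ge q+1$, so $n_m(I_0)\to\infty$. Fix a free ultrafilter on the positive integers and define, as a limit along it,
\[
\mu(I):=\lim_m\frac{n_m(I)}{n_m(I_0)}\in[0,\infty].
\]
By \eqref{eq:count}, $\mu$ is additive over adjacent spans, and $\mu(I_0)=1$.

For low spans of different claimants, write $I\sqsubseteq K$ if $I$ is fully paid at every point of $P(I,K)$ at which $K$ is. Since each $D_m^{\ast n}$ is a gain map,
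\begin{equation}\label{eq:compare}
I\sqsubseteq K\quad\text{implies}\quad\mu(I)\le\mu(K).
\end{equation}
Note that $I\sqsubseteq K$ whenever some gain map fills $I$ and cuts $K$.

\emph{The utilities.} Given low spans $I$ and $K$ of different claimants, choose $m$ such that $D_m$ cuts $K$. The span $I$ is a union of $n_m(I)$ adjacent spans filled by $D_m$. Hence $\mu(I)\le n_m(I)\mu(K)$. Comparing with $I_0$ and then with $K_0$, we get $0<\mu(I)<\infty$ for every low $I$. So there are strictly increasing real functions $u_i$ on $X_i\setminus\{\beta_i\}$ with
\[
\mu([a,c])=u_i(c)-u_i(a).
\]

These functions are continuous. Given $\varepsilon>0$, additivity provides a low span $K$ of a claimant other than $i$ with $\mu(K)<\varepsilon$. Let $D_m$ cut $K$, and let $x<\beta_i$ be in $X_i$. Because $D_m$ is positive and continuous, there is $\eta>0$ such that $\tau_m(a)>x+\eta$ for all $a$ near $x$. So $D_m$ fills every sufficiently short proper span containing $x$, and such a span has $\mu<\varepsilon$. If $\beta_i\in X_i$, we define $u_i(\beta_i)$ as the limit of $u_i$, which may be $+\infty$.

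\emph{The rule.} Let $I$ and $K$ be proper spans of $i$ and $k$. Let $(x,y)$ be a point of $P(I,K)$, other than the first, with $x<I^+$ and $y<K^+$. Both awards are interior. By Lemma~\ref{lem:exist}(a) and (P1), $[I^-,x]\sqsubseteq[K^-,y]$ and $[K^-,y]\sqsubseteq[I^-,x]$. Thus \eqref{eq:compare} gives
\[
u_i(x)-u_i(I^-)=u_k(y)-u_k(K^-).
\]
The path therefore equalises gains until one claim is met, and feasibility determines the rest. So the rule agrees with $\EG_u$ on pairs, and by (P2) on all populations. If we passed to the dual rule, the original rule is an equal-sacrifice rule. This completes the proof of Proposition~\ref{prop:core}.

\subsection{Proof of the characterisation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} A basic rule is consistent because all claimants use the same parameter. Passing to a subpath rescales or shifts that parameter, which gives (P1). The formulas are jointly continuous and the parameter lies in a compact set, which gives (P3). There is no absolute priority, so PM holds. Thus every layer's rule satisfies the five axioms, and it remains to show that ordinal sums preserve them. Consistency is immediate from the definition.

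For (P1), let $x\le y$ lie on $P(a,c)$. Each vector $M_z$ is comparable with $x$ and $y$. If floors and claims are replaced by $x$ and $y$, it becomes $x$, stays unchanged, or becomes $y$, according to its position on the path. So the new piece of any layer is a single point or, by (P1) and (P2) for its rule, a part of the old piece.

For (P3), let $x^n\in P(a^n,c^n)$ and $(a^n,c^n,x^n)\to(a,c,x)$. Then $x$ is comparable with every $M_z$. If it equals none of them, its total lies strictly between those of $M_z$ and $M_{z'}$ for some layer. The same then holds for $x^n$ and the corresponding vectors of $(a^n,c^n)$, for large $n$. Replace each member's floor, claim and award by the nearest point of $Q_i$. By (P2), the resulting awards lie on the path of the layer's rule. Continuity of that rule now gives $x\in P(a,c)$.

For PM, let $I\succ J$, $I'\le I$ and $J'\ge J$. If the corner $(I^+,J^-)$ is one of the vectors $M_z$, then $M_z$ fills $I'$ and misses $J'$. Otherwise the corner lies strictly inside the piece of some layer $z\le z'$, whose rule gives $I\cap Q_i$ absolute priority over $J\cap Q_j$. In this case $M_z$ misses $J'$ and $M_{z'}$ fills $I'$. Between these two vectors, either at most one claimant moves, or $i$ is paid first by PM for the layer's rule. Hence $I'\succ J'$.

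\emph{Necessity.} By Proposition~\ref{prop:layers}, the rule is the ordinal sum of its restrictions to layers, and these inherit the axioms. Proposition~\ref{prop:core} shows that every layer with at least three members uses a basic rule.
\end{proof}

\subsection{Independence of the axioms}\label{sec:indep}

Let $X_i=[0,\infty)$. For the first three axioms we use the translation-invariant extensions of the examples in \citet{Schlegel2026}. They are continuous and never give absolute priority. Using CEA on pairs and proportional division on larger populations violates only CONS. The classical equal-sacrifice rule for $u(x)=-1/x$ violates only CU, and its classical dual violates only CD.

\emph{Priority monotonicity.} Let $v\ge0$ be a Lipschitz function on $[0,\infty)$, and let $\xi(t,a)$ solve $\dot\xi=v(\xi)$ with $\xi(0,a)=a$. As $t$ increases, pay
\[
x_1=\min\{c_1,\xi(t,a_1)\},\qquad x_i=\min\{c_i,a_i+t\}\quad(i\ne1).
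\]
Once the other claims are met, give the remainder to claimant~1. The flow is autonomous and continuous, so (P1)--(P3) hold. Suppose $v(p)=0<v(q)$ with $p<q$. Then every proper span of another claimant has absolute priority over the span $[p,q]$ of claimant~1, but not over $[q,q+1]$.

\emph{Continuity.} Cut each proper span at the integers in its interior. In round $n$, pay the $n$th pieces of all claimants who have one, in proportion to their lengths. The pieces of a subpath are the parts of the original pieces that it traverses, and they are paid in the same rounds. So (P1) and (P2) hold. Claimants start together, so PM holds, and the rule even satisfies ETE. For spans $[1-\varepsilon,2]$ and $[0,1]$ with $E=2$, the awards are $(1,1)$ when $0<\varepsilon<1$, and $(3/2,1/2)$ when $\varepsilon=0$.

\section{Compatibility with other properties}

A rule is {\bf strictly endowment monotone} if the award of every claimant with a proper span increases strictly with $E$.

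\begin{corollary}[Quasi-arithmetic rules]
A rule satisfies CONS, CD, CU, CONT and strict endowment monotonicity if and only if it is $\PROP_u$ for some utilities $u_i$.
\end{corollary}

\begin{proof}
Strict monotonicity excludes absolute priority, so Proposition~\ref{prop:core} applies. It holds for $\PROP_u$. It fails for $\EG_u$ and $\ES_u$ at two spans of different lengths in utility.
\end{proof}

Strict monotonicity along a single path already gives a local description, without PM or ETE.

\begin{proposition}[Local structure]\label{prop:local}
Let $r$ satisfy CONS, CD, CU and CONT. Suppose $|N|\ge3$, $a_i<c_i$ for all $i\in N$, and all awards increase strictly along $P(a,c)$. Then the restriction of $r$ to $N$ and the ranges $[a_i,c_i]$ is an ordinal sum of basic rules.
\end{proposition}

\begin{proof}
Properties (P1)--(P3), and the class of ordinal sums of basic rules, are preserved by increasing homeomorphisms of the individual ranges. Relabel each award by the endowment at which it is reached on $P(a,c)$. This path becomes the diagonal. By (P1) and (P2), the relabelled rule satisfies ETE with a single type, so Corollary~\ref{cor:types} applies.
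\end{proof}

Finally, a rule on the ranges $[0,\infty)$ is {\bf scale invariant} if $r(sa,sc,sE)=s\,r(a,c,E)$ for all $s>0$. The {\bf levelling rule} awards $\med\{a_i,\lambda,c_i\}$ for a common $\lambda$. Let $v_p(x)=x^p/p$ for $p\ne0$, and $v_0(x)=\log x$.

\begin{proposition}[The scale-invariant case]\label{prop:homog}
With a single type, the scale-invariant rules satisfying ETE, CONS, CD, CU and CONT are the levelling rule, $\PROP_{v_p}$ and $\EG_{v_p}$ for $p>0$, and $\ES_{v_p}$ for $p\in\R$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:types}, PM holds, so Proposition~\ref{prop:layers} applies. The nodes are constant vectors, and their values form a scale-invariant subset of $[0,\infty]$. If this subset is $[0,\infty]$, the rule is the levelling rule. Otherwise it is $\{0,\infty\}$, and the rule is basic with a common utility $u$.

The rule determines $u$ up to a positive affine transformation. Under $\PROP_u$ this is clear from \eqref{eq:prop} applied to two spans, since the bilateral paths give all maps between spans that are affine in $u$. Under $\EG_u$ and $\ES_u$, the paths reveal which spans have equal length in utility. Hence $u(s\,\cdot)$ is an affine transform of $u$, and $x\mapsto u(e^x)-u(1)$ satisfies \eqref{eq:cauchy} on $\R$. So $u$ is an affine transform of some $v_p$. The rules $\PROP_u$ and $\EG_u$ need $u(0)$ to be finite, which means $p>0$. Conversely, each listed rule is scale invariant.
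\end{proof}

Adding translation invariance excludes the levelling rule and forces $p=1$. What remains are the three symmetric rules of \citet{Moulin2000}: proportional division, CEA and CEL.

\appendix
\section{The affine coordinate}\label{app:affine}

We use H\"older's theorem: a group with an Archimedean total order, invariant under multiplication on both sides, is order-isomorphic to a subgroup of $(\R,+)$ \citep{Holder1901}.

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
\emph{Step 1: extension to the line.} Let $g=h_{[0,1],[1/3,2/3]}$, and extend it to an increasing homeomorphism of $\R$ by $g(x)=(x+1)/3$ outside $[0,1]$. The intervals $g^{-n}[0,1]$ exhaust $\R$. By (H1) and (H2), $g\circ h_{I,I'}=h_{gI,gI'}\circ g$ for $I,I'\subseteq[0,1]$. For any proper compact intervals $I,I'\subseteq\R$ we may therefore define
\[
h_{I,I'}=g^{-n}\circ h_{g^nI,g^nI'}\circ g^n\qquad(n\text{ large}).
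\]
Properties (H1)--(H3) continue to hold. Let $G$ be the group of increasing homeomorphisms $f$ of $\R$ that agree with $h_{I,fI}$ on every $I$. It contains $g$.

\emph{Step 2: two-point uniqueness.} For $x$ interior to $I$, we claim that $h_{I,[a,c]}(x)$ is strictly increasing in $c$. Otherwise some $f=h_{[a,c],[a,c']}$ with $c'<c$ has a fixed point above $a$. Then $c_n=f^n(c)$ decreases to a limit $\ell>a$, and $f^n=h_{[a,c],[a,c_n]}$. By (H3),
\[
c_{n+1}=h_{[a,c],[a,c_n]}(c')\longrightarrow h_{[a,c],[a,\ell]}(c')<\ell,
\]
a contradiction. By symmetry, $h_{I,[a,c]}(x)$ is also strictly increasing in $a$.

Suppose $f\in G$ fixes $a<x$. Then it is the identity on $[a,x]$. For $c>x$ we have $h_{[a,c],[a,f(c)]}(x)=x$, so $f(c)=c$, and the same holds to the left of $a$. Thus distinct elements of $G$ agree at no more than one point. In particular, $g$ has a unique fixed point $p\in(0,1)$. Its forward iterates converge to $p$, and $g^{-n}(y)\to\infty$ for $y>p$.

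\emph{Step 3: two-point homogeneity.} For $x$ interior to $I$ and any $a$,
\[
h_{I,[a,g^{-n}(1)]}(x)=g^{-n}\bigl(h_{I,[g^n(a),1]}(x)\bigr)\longrightarrow\infty,
\]
because $h_{I,[g^n(a),1]}(x)\to h_{I,[p,1]}(x)>p$. Hence $c\mapsto h_{I,[a,c]}(x)$ takes every value above $a$. Given $a<x<c$ and $a'<x'$, we can therefore find $c'$ with $h_{[a,c],[a',c']}(x)=x'$. By (H2), this map extends $h_{[a,x],[a',x']}$. Extensions to the left exist by symmetry. Extending a map $h_{I,I'}$ and its inverse alternately, we obtain an element of $G$. So $G$ is transitive on increasing pairs, and every $h_{I,I'}$ is the restriction of one of its elements.

\emph{Step 4: $G$ is affine.} This is the conclusion of Narens' theorem, and we give Solodov's argument. Write $f<f'$ if $f(x)<f'(x)$ for all large $x$. By Step~2 this is a total order on $G$, and it is invariant under composition on both sides.

Let $d>\id$ have a fixed point $q$. Then $d(q+1)>q+1$, and the strict monotonicity in Step~2 forces $d(q-1)<q-1$. So $d^n(q\pm1)\to\pm\infty$. For any $f\in G$ and large $n$, the graph of $d^n$ crosses that of $f$ from below, which gives $d^n>f$.

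Let $H$ consist of the elements whose integer powers are bounded above in $G$. It is a convex normal subgroup, and $G/H$ is Archimedean, hence abelian. The group $G$ is not abelian, since conjugation can move the fixed point of $g$. So $H$ is nontrivial. By the previous paragraph, its elements other than the identity have no fixed point. Since $H$ is normal and $G$ is transitive on increasing pairs, $H$ is transitive on $\R$.

Let $t_x$ be the unique element of $H$ with $t_x(0)=x$. The map $x\mapsto t_x$ is an order isomorphism from $\R$ to $H$. The group $H$ is Archimedean, because $t_x^n(0)\to\infty$ for $x>0$. By H\"older's theorem it is isomorphic to a subgroup of $\R$, and a subgroup that is order-isomorphic to $\R$ is all of $\R$. Let $u(x)$ be the number corresponding to $t_x$. Then $u$ is an increasing homeomorphism, and in the coordinate $u$ the group $H$ consists of all translations. Every $f\in G$ normalises $H$, so in this coordinate $f(x+s)-f(x)$ does not depend on $x$. Being continuous, $f$ is affine.
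\end{proof}

\end{document}
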